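Claude

*Autonomous unpublished manuscript*

*Article*

# Where Photons Have Been: How Often the Gap in the Wavefunction Can Be Real

**Abstract**

Kastner has argued that the nested interferometer data of Danan *et al* (2013) cannot be recovered once the leakage through the dark port is deleted from the wavefunction. This leaves open whether the port could be truly empty for most detected photons. That question is answered here exactly, in the limit of many mirror waveforms, for hidden-variable models with and without retrocausation. Let $L$ be the leakage and $\varepsilon$ the permitted error, both per detected photon. Without retrocausation, the largest possible fraction of detected photons with a real gap is $\min\{1,\varepsilon(1+\varepsilon)/(L+\varepsilon)\}$, at any detection efficiency. This is also the optimal noise-tolerant bound on the overlap in $\psi$-epistemic models. A larger fraction requires backward information about the measurement setting that grows linearly with the number of waveforms, and the exact rate is obtained. Beyond a second explicit threshold, no amount of backward information suffices.

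## 1. Introduction

This paper strengthens a criticism made by Kastner [1] of the experiment of Danan, Farfurnik, Bar-Ad and Vaidman [2] ("DFBV"). In that experiment one arm of an outer interferometer contains mirror C. The other contains an inner interferometer with mirrors A and B, tuned so that its exit toward mirror F is dark. Small vibrations of A and B nevertheless appear in the detected light. Using the Two-State Vector Formalism (TSVF) [3, 4], DFBV conclude that the photons visited A and B but not F.

Kastner, building on Saldanha [5], points out that the vibrations make the dark port leak. If the leakage is deleted, nothing that reaches the detector depends on A or B, and the signal is lost. She concludes that the leakage cannot be neglected however small it is, and asks when smallness ever justifies neglect.

Her argument excludes one model, in which the truncated wavefunction describes every run. A defender of the gap has an evident reply. A photon is rarely found at F, so perhaps something crosses F only in rare runs and the gap is real in the rest. The mirrors could help decide which runs these are, so that selection produces the signal. A backward influence from the detector could assist, as in the TSVF or the Transactional Interpretation (TI) [6].

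I determine how far this reply can be taken. The mirrors are driven with one of $M$ waveforms, the final measurement is arbitrary, and the hidden variables are of any kind. Theorem 1 gives the largest possible fraction of gap runs without retrocausation. Theorem 2 gives the least backward information needed for any larger fraction. Both are exact for large $M$, since each bound is met by an explicit model.

The closest earlier work concerns the overlap of probability distributions in ontological models [7]. Barrett *et al* [8], Leifer [9] and Branciard [10] bounded this overlap from above, and Ringbauer *et al* [11] tested such a bound. The error tolerated by the inequalities of [8, 10] shrinks as states are added. Knee [12] optimized them numerically and asked for a certificate of global optimality. Most recently, [13] derived three noise-robust inequalities. It showed that in models reproducing quantum theory the mean overlap can vanish, exponentially in the dimension, while the quantum overlaps tend to one. That separation is therefore not claimed here, and at zero error the decay in [13] is faster than mine. What is new, to my knowledge, is the *exact optimum at every nonzero error*, its validity with arbitrary losses, and the *exact retrocausal cost* of exceeding it.

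Several ingredients are borrowed. Measurements that exclude preparations come from [14], and their use on nearly identical states from [15]. Mutual information as a measure of setting dependence comes from the study of Bell models [16, 17]. The use of high dimension against detection losses goes back to [18]. Standard properties of relative entropy [19] are used throughout, and logarithms are natural.

## 2. Standard Quantum Mechanics Account

Let a single photon enter with transverse profile $\chi(y)$ and flat-top temporal envelope $\phi(\tau)$. One third of the intensity goes to C. Only A and B move. They are tilted in antiphase and multiply the field by $e^{\pm i\kappa y\sigma_j(\tau)}$, where $\sigma_1,\dots,\sigma_M$ are orthogonal square waveforms with values $\pm1$ (Walsh functions). Diffraction inside the apparatus is neglected. To all orders in $\kappa$, the wave leaving toward F is

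$$i\sqrt{2/3}\;\sigma_j(\tau)\sin(\kappa y)\,\chi(y)\phi(\tau). \tag{1}$$

These $M$ waves are orthogonal and have the same squared norm $\ell$. The bright output of the inner interferometer is discarded.

Replace the last beam splitter and detector by an arbitrary *analyzer* acting on the beams from C and F. It receives the photon with probability $v=1/3+\ell$, or less if there are common losses. I allow any $v\in(0,1]$. The state received is

$$|\psi_j\rangle=\cos\alpha\,|0\rangle+\sin\alpha\,|j\rangle,\qquad L=\sin^2\alpha=\frac{\ell}{1/3+\ell}, \tag{2}$$

where $|0\rangle$ is the mode from C, $|j\rangle$ is the normalized wave (1), and $0<\alpha<\pi/2$. Truncation replaces every $|\psi_j\rangle$ by $|0\rangle$. The trace distance between the two is $\sqrt L$, which is the largest signal available.

An analyzer setting $s$ is a POVM $\{E_k\}$ with finitely many outcomes. Writing $\varnothing$ for no detection,

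$$P_{\rm QM}(k|j,s)=v\langle\psi_j|E_k|\psi_j\rangle,\qquad P_{\rm QM}(\varnothing|j,s)=1-v. \tag{3}$$

The vector $\sin\beta|0\rangle-\cos\beta|j\rangle$ has squared overlaps

$$p_0(\beta)=\sin^2\beta,\qquad p_1(\beta)=\sin^2(\beta-\alpha)$$

with $|0\rangle$ and $|\psi_j\rangle$ respectively. For $\beta\in[\pi/2,\pi]$, the replacement $\beta\to\pi-\beta$ preserves $p_0$ and does not increase $p_1$. For $x,y>0$, the operator $x|0\rangle\langle0|-y|\psi_j\rangle\langle\psi_j|$ has trace $x-y$ and, on its support, determinant $-xyL$. Its only positive eigenvalue is therefore

$$\Lambda(x,y)=\max_{0\le\beta\le\pi/2}\,[xp_0-yp_1]=\tfrac12\Big[x-y+\sqrt{(x-y)^2+4xyL}\Big]. \tag{4}$$

In particular,

$$\Lambda(w,1)\le\varepsilon\iff w\le w_0:=\frac{\varepsilon(1+\varepsilon)}{L+\varepsilon}. \tag{5}$$

One analyzer can perform this two-outcome test for all $j$ at once. Choose a prime $q\ge M$ and an integer $0<n<q$, and put $p=n/q=\sin^2\beta$. The settings are $s\in\mathbb Z_q^M$ and the outcomes are $k=(k_1,k_2)\in\mathbb Z_q^2$. Say that $k$ *flags* $j$, and write $x_j(k,s)=1$, if

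$$(k_1+jk_2+s_j)\bmod q\in\{0,\dots,n-1\}.$$

Otherwise $x_j=0$. (This is the usual pairwise independent hashing [20].) Define

$$|k,s\rangle=\frac1q\Big(|0\rangle+\sum_{j=1}^M\frac{p-x_j(k,s)}{\sqrt{p(1-p)}}\,|j\rangle\Big). \tag{6}$$

For fixed $s$ and uniform $k$, the bits $x_j$ have mean $p$ and are pairwise independent. Hence $\sum_k|k,s\rangle\langle k,s|=1$, and (6) is a POVM, realizable by a passive interferometer with $q^2$ ports. Exactly $pq^2$ outcomes flag $j$, each with $\langle k,s|\psi_j\rangle=\sin(\beta-\alpha)/(q\sin\beta)$. Thus

$$P_{\rm QM}(k\text{ flags }j\,|\,j,s)=v\,p_1(\beta). \tag{7}$$

At $\beta=\alpha$ the waveform actually used is never flagged. One further property is essential: for fixed $k$ and uniform $s$, the bits $x_1,\dots,x_M$ are *fully* independent.

## 3. Critique of the Gap

A *gap model* consists of the following.

1. A hidden variable $\lambda$ has distribution $\mu_s$. It may depend on the later setting $s$, but not on the waveform $j$. It includes any variables shared by the source, the mirrors and the analyzer, and any message sent backward to the mirrors.
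2. With probability $a_j(\lambda)$ the run is a *gap run*. Nothing about the waveform then reaches the analyzer, and the outcome (possibly $\varnothing$) has a distribution $\xi(k|\lambda,s)$ independent of $j$.
3. In all other runs the outcome has an unrestricted distribution $\xi_j(k|\lambda,s)$.

The probability of a gap run with outcome $k$, and the total probability of $k$, are

$$\Gamma(k|j,s)=\int a_j\,\xi\,d\mu_s,\qquad P_{\rm mod}(k|j,s)=\Gamma(k|j,s)+\int(1-a_j)\,\xi_j\,d\mu_s. \tag{8}$$

Kastner's argument disposes of the case $a_j\equiv1$, in which $P_{\rm mod}$ cannot depend on $j$. In general the gap runs can display a signal, because $a_j$ selects them.

Three numbers describe a model.

- It has *error* $\varepsilon$ if $P_{\rm mod}$ is within total variation distance $v\varepsilon$ of $P_{\rm QM}$ for all $j,s$.
- It has *gap fraction* $w\in[0,1]$ if $M^{-1}\sum_j\sum_{k\ne\varnothing}\Gamma(k|j,s)\ge vw$ for all $s$.
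- Its *backward information* $\mathcal I$ is the supremum of the mutual information $I(s:\lambda)$ over finitely supported distributions of settings. Models without retrocausation have $\mathcal I=0$.

No fair sampling is assumed, since detection may depend on $\lambda$ and $s$.

Write $h$ for the binary entropy, $d(x\|p)$ for the binary relative entropy and $D$ for relative entropy in general.

**Lemma 1.** *Use the analyzers (6), with $s$ and $j$ uniform. In any gap model, let $W$ be the probability of a detected gap run and $f$ the probability that the outcome flags $j$. Put $\Delta=\mathcal I+\ln(q^2+1)$. Then there are random bits $X,Y$ with*

$$\Pr(Y=1)=W,\qquad \Pr(X=Y=1)\le f,\qquad I(X:Y)\le\Delta/M, \tag{9}$$

$$d\big(\Pr(X=1)\,\|\,p\big)\le\ln(q^2+1)/M. \tag{10}$$

*Furthermore,*

$$\sqrt W\le\sqrt{f/p}+\sqrt{2\Delta/(pM)}. \tag{11}$$

*Proof.* Draw $s$ uniformly, $\lambda$ from $\mu_s$, and $k$ from $\xi(\cdot|\lambda,s)$. Given $\lambda$, draw independent bits $U_j$ with means $a_j(\lambda)$, independently of $s$ and $k$. If $k\ne\varnothing$, set $Y_j=U_j$ and $X_j=x_j(k,s)$. If $k=\varnothing$, set $Y_j=0$ and $X_j=x_j((0,0),s)$. Finally let $X=X_J$ and $Y=Y_J$ for an independent uniform index $J$. The first two statements of (9) follow from $\Gamma\le P_{\rm mod}$.

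Let $\mathbf U,\mathbf X,\mathbf Y$ denote the full strings. Compare the law of $(\mathbf U,s,k)$ with a reference law in which these three are independent, $\mathbf U$ and $s$ keep their marginals, and $k$ is uniform on its $q^2+1$ values. By the chain rule, the relative entropy is at most

$$I(\mathbf U:s)+\ln(q^2+1)\le\Delta.$$

Under the reference law, $\mathbf X$ has the product Bernoulli law $B_p^{M}$ and is independent of $(\mathbf U,k)$, hence of $\mathbf Y$. Data processing, followed by dropping the nonnegative contribution of the $\mathbf Y$ marginal, gives

$$D\big(P_{\mathbf{YX}}\,\|\,P_{\mathbf Y}\times B_p^{M}\big)\le\Delta.$$

Condition on $\mathbf Y$ and use superadditivity of relative entropy with respect to a product measure. Two applications of convexity then give

$$\Delta\ge\sum_jD\big(P_{Y_jX_j}\|P_{Y_j}\times B_p\big)\ge M\,D\big(P_{YX}\|P_Y\times B_p\big). \tag{12}$$

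The last relative entropy is at least $I(X:Y)$, which completes (9). The same argument with $\mathbf U$ and $\mathbf Y$ omitted gives (10).

For (11), assume $W>0$ and put $g=\Pr(X=Y=1)$. Keeping only the term $Y=1$ in (12) gives $W\,d(g/W\|p)\le\Delta/M$. Since $d(x\|p)\ge(p-x)^2/(2p)$ for $x\le p$, we obtain

$$f\ge g\ge pW-\sqrt{2pW\Delta/M}.$$

Solving for $\sqrt W$ gives (11). ∎

Inequality (11) uses no quantum theory, and the only quantity to be measured is $f$. By (7), a model with error $\varepsilon$ has

$$f\le v\,(\varepsilon+p_1(\beta)). \tag{13}$$

When constructing models, only the gap runs need attention. Suppose that they satisfy

$$\sum_k\big[\Gamma(k|j,s)-P_{\rm QM}(k|j,s)\big]_+\le v\varepsilon. \tag{14}$$

In the other runs, draw the outcome with probability proportional to the deficit $[P_{\rm QM}-\Gamma]_+$. The total deficit is at least $1-\sum_k\Gamma$, so no outcome is overfilled. The total variation distance is then the left side of (14).

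**Theorem 1.** *Fix $L$, $v$ and $\varepsilon\ge0$. The supremum $w_M^*$ of the gap fractions of models with $\mathcal I=0$ and error $\varepsilon$ satisfies*

$$\min\{1,w_0\}\le w_M^*\le\min\{1,w_0\}+O\big(\sqrt{\ln M/M}\big),\qquad w_0=\frac{\varepsilon(1+\varepsilon)}{L+\varepsilon}. \tag{15}$$

*Proof.* Put $w=\min\{1,w_0\}$. Declare a gap run with probability $vw$, independently of everything else, and in such runs use the Born probabilities of $|0\rangle$. The left side of (14) is $v\,\mathrm{Tr}[E(w|0\rangle\langle0|-|\psi_j\rangle\langle\psi_j|)]$ for some $0\le E\le1$. By (4) and (5) it is at most $v\varepsilon$. This proves the lower bound.

For the upper bound we may assume $w_0<1$. There is an angle with $p_0>0$ and $(\varepsilon+p_1)/p_0=w_0$. For $\varepsilon>0$ take the maximizer in $\Lambda(w_0,1)=\varepsilon$, and for $\varepsilon=0$ take $\beta=\alpha$. Choose a prime $q\in[M,2M]$ and $n$ with $|n/q-p_0|\le1/q$. This moves the angle by $O(M^{-1/2})$. Now insert (13) into (11), use $W\ge vw_M$ for any attainable gap fraction $w_M$, and square. ∎

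Thus the relevant comparison is between the error and the leakage. Although a photon is found at F with probability at most $L$ per detected photon, a model accurate to $\varepsilon\ll L$ needs the mirrors to influence the analyzer for all but about $\varepsilon/L$ of the detected photons. For $L=10^{-2}$ and $\varepsilon=10^{-4}$, the limiting gap fraction is below one percent. A gap in every run requires $\varepsilon\ge\sqrt L$, the size of the entire signal.

Theorem 1 also settles the corresponding overlap problem. Take $v=1$ and an ordinary ontological model [7], in which $|0\rangle,|\psi_1\rangle,\dots,|\psi_M\rangle$ have distributions $\nu_0,\dots,\nu_M$ independent of the measurement. Write $\omega(\nu,\nu')=\int\min(d\nu,d\nu')$.

**Corollary.** *Over ontological models with total variation error $\varepsilon$, the supremum of $M^{-1}\sum_j\omega(\nu_0,\nu_j)$ tends to $\min\{1,w_0\}$ as $M\to\infty$. So does the supremum of the mean overlap of distinct pairs among $\nu_1,\dots,\nu_M$. No family of pure states having fidelity at least $1-L$ with a reference state, in any dimension and with any measurements, can force a smaller overlap.*

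*Proof.* Fix any $i\in\{0,\dots,M\}$. Draw $\lambda$ from $\nu_i$, and let $a_j$ be the density of $\min(\nu_i,\nu_j)$ with respect to $\nu_i$. In non-gap runs, redraw the ontic state from the remainder of $\nu_j$. This is a gap model with $\mathcal I=0$, the same statistics, and gap fraction $M^{-1}\sum_j\omega(\nu_i,\nu_j)$. Theorem 1 gives both upper bounds, the second after averaging over $i\ge1$.

Conversely, represent the reference state by one ontic state that responds with its Born probabilities. Let every state within the stated fidelity produce this ontic state with probability $\min\{1,w_0\}$, and otherwise a label of itself that responds as described after (14). Since (4) increases with $L$, the error is at most $\varepsilon$ for all these states and all measurements. ∎

At fixed fidelity, and for this measure of error, the last statement provides an optimality certificate of the kind sought in [12].

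## 4. The Relevance of Retrocausation

Both the TSVF and TI let a backward wave reach the inner mirrors. For the analyzers (6) that wave is $\langle k,s|$, which specifies every flag $x_j(k,s)$. Access to such information would let the mirrors select gap runs more effectively. We now find how much is needed.

Let $\Phi(p,W,g)$ be the least mutual information of two bits with $\Pr(X=1)=p$, $\Pr(Y=1)=W$ and $\Pr(X=Y=1)\le g$. It is infinite if no such bits exist. With the marginals fixed, the mutual information is convex in $\Pr(X=Y=1)$ and vanishes only at $pW$. Hence, for $g\ge0$,

$$\Phi(p,W,g)=\begin{cases}0,& g\ge pW,\\[2pt] h(W)-p\,h\!\left(\dfrac gp\right)-(1-p)\,h\!\left(\dfrac{W-g}{1-p}\right),& p+W-1\le g<pW,\\[2pt] \infty,& g<p+W-1.\end{cases} \tag{16}$$

Define

$$R=\sup_{0\le\beta\le\pi/2}\Phi\Big(\sin^2\beta,\;vw,\;v\big[\varepsilon+\sin^2(\beta-\alpha)\big]\Big), \tag{17}$$

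$$w_1=\varepsilon+\frac{1+v-\sqrt{(1-v)^2+4vL}}{2v}. \tag{18}$$

**Theorem 2.** *Fix $L\in(0,1)$, $v\in(0,1]$, $\varepsilon\ge0$ and $w\in(0,1]$. Let $\mathcal I_M$ be the infimum of the backward information over gap models with error $\varepsilon$ and gap fraction $w$, or $\infty$ if there are none. Then*

$$\mathcal I_M\le MR\ \text{ for every }M,\qquad \lim_{M\to\infty}\frac{\mathcal I_M}{M}=R. \tag{19}$$

*There are three regimes:*

- *(a) If $w\le w_0$, then $R=0$ and no retrocausation is needed.*
- *(b) If $w_0<w\le w_1$, then $0<R<\infty$.*
- *(c) If $w>w_1$, then for all large $M$ no gap model exists, whatever its backward information.*

The construction relies on the following lemma, proved in the Appendix. It says that no measurement is costlier to imitate than the two-outcome tests of Section 2.

**Lemma 2.** *Suppose $R<\infty$. Let $(P_k)$ and $(Q_k)$ be finite probability vectors with $\sum_k\sqrt{P_kQ_k}\ge\cos\alpha$. Then there are $u_k\in[0,1]$ such that*

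$$\sum_kP_ku_k=vw,\qquad\sum_k[P_ku_k-vQ_k]_+\le v\varepsilon,\qquad h(vw)-\sum_kP_kh(u_k)\le R. \tag{20}$$

*Proof of Theorem 2.*

**Thresholds.** By (16), $R=0$ exactly when $wp_0-p_1\le\varepsilon$ for every $\beta$. By (5), this means $w\le w_0$. Finite values of $\Phi$ are at most $\ln2$, so $R<\infty$ exactly when $p_0-vp_1\le1+v\varepsilon-vw$ for every $\beta$. By (4) with $(x,y)=(1,v)$, this means $w\le w_1$.

**Necessity.** Suppose models exist along a sequence $M\to\infty$, with $\mathcal I/M\to R'\in[0,\infty]$. Fix $\beta\in[0,\pi/2]$, and choose primes $q\in[M,2M]$ and integers $n$ with $n/q\to p_0(\beta)$. Pass to a subsequence on which the laws of the bits in Lemma 1 converge. By (9), (10) and (13), the limit satisfies

$$\Pr(X=1)=p_0,\quad\Pr(Y=1)\ge vw,\quad\Pr(X=Y=1)\le v(\varepsilon+p_1),\quad I(X:Y)\le R'.$$

Reset $Y$ to zero at random, independently of the two bits, so that $\Pr(Y=1)=vw$. The other three conditions are preserved. Therefore $\Phi(p_0,vw,v(\varepsilon+p_1))$ is finite and at most $R'$.

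Since $\beta$ was arbitrary, $\liminf\mathcal I_M/M\ge R$. If $w>w_1$, then $\Phi$ is infinite for some $\beta$, so no such sequence of models exists. This proves (c).

**Sufficiency.** Let $R<\infty$. For a setting $s$, put $P_k=\langle0|E_k|0\rangle$ and $Q_k^{(j)}=\langle\psi_j|E_k|\psi_j\rangle$. Cauchy–Schwarz gives

$$\sum_k\sqrt{P_kQ^{(j)}_k}\ge\sum_k|\langle0|E_k|\psi_j\rangle|\ge\cos\alpha.$$

Lemma 2 therefore supplies numbers $u_k^{(j)}$ for each $j$.

The analyzer draws a tentative outcome $k$ from $(P_k)$, that is, from the truncated state. It then draws independent bits $U_j$ with means $u_k^{(j)}$, and sends back $\lambda=(U_1,\dots,U_M)$. Set $a_j(\lambda)=U_j$, and let $\xi(k|\lambda,s)$ be the conditional law of the tentative outcome given $\lambda$. Thus, when $U_j=1$, the mirrors send nothing and the tentative outcome stands. When $U_j=0$, they veto it and the outcome is redrawn as described after (14).

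We have $\Gamma(k|j,s)=P_ku_k^{(j)}$. By (20), the model has gap fraction $w$ and error $\varepsilon$. Each $U_j$ has mean $vw$ for every $s$, so for any distribution of settings

$$I(s:\lambda)\le\sum_jH(U_j)-H(\lambda|s,k)=\sum_j\mathbb E_s\Big[h(vw)-\sum_kP_kh\big(u_k^{(j)}\big)\Big]\le MR.$$

This proves (19), and with it (a) and (b). ∎

For exact statistics, the choice $\beta=\alpha$ in (17) gives the simple bound $R\ge vw\,d(0\|L)\ge vwL$. A fixed positive gap fraction thus needs unbounded backward information as $M$ grows, at any nonzero leakage.

Theorem 2 also separates what is right on each side of the dispute. Consider $w=1$, a gap for *every detected photon*, with $M$ large. Without retrocausation, the least error is $\sqrt L$. With retrocausation and $v<1$, it follows from (18) that the least error is

$$\frac{L}{1-v}+O(L^2). \tag{21}$$

A retrocausal model can therefore reproduce the first-order signal while keeping a gap for all detected photons, as DFBV's picture suggests. It does so by sending vetoes in other runs, and by receiving backward information proportional to $M$. It still fails at second order in the leakage amplitude, so Kastner's conclusion survives for all retrocausal models of the form (8).

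## 5. Conclusion

Kastner's objection excludes a wavefunction that is truncated in every run. The results above determine the fraction of runs in which a gap can be real, for any hidden variables and any given accuracy. For many waveforms, that fraction can reach $w_0$ with no retrocausation. It can reach $w_1$ at the cost $MR$, and it can go no further. This answers her question about smallness for this experiment. Without retrocausation, the leakage can be dropped in every run only if the permitted error is at least its *amplitude*. It can be dropped in an appreciable fraction of runs only if the error is at least comparable to its *probability*.

Three limits of the result should be stated. First, it does not say that a particle passes F. The influence required in non-gap runs might be an empty wave, or the state of an unoccupied mode as in [21].

Second, the TSVF and TI are not themselves formulated as stochastic models of the form (8). The theorems constrain their completions of that form. A model in which the waveform alters $\lambda$ itself, for instance by acting backward on the source, has given the signal another route and is not covered.

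Third, the 2013 data do not realize this test. With one fixed analyzer, $\mathcal I=0$ automatically, and the model of Section 4 reaches $\min\{1,w_1\}$. A test of (11) needs a randomly switched analyzer and many waveforms. At $\beta\approx\alpha$, excluding a gap fraction $w$ in this way calls for $M/\ln M$ of order $1/(vLw)$ or more.

## Appendix: Proof of Lemma 2

**Step 1: duality.** Put $W=vw$. For $u\in[0,1]^K$, where $K$ is the number of outcomes, and for $\gamma\in\mathbb R$, $t\ge0$, define

$$\mathcal L=h(W)-\sum_kP_kh(u_k)-\gamma\Big(\sum_kP_ku_k-W\Big)+t\Big(\sum_k[P_ku_k-vQ_k]_+-v\varepsilon\Big).$$

The lemma asserts that $\min_u\sup_{\gamma,t}\mathcal L\le R$. The function $\mathcal L$ is continuous, convex in $u$ on a compact convex set, and affine in $(\gamma,t)$ on a convex set. Under these conditions Sion's minimax theorem [22] permits exchanging the minimum and supremum. It suffices to show $\min_u\mathcal L\le R$ for each fixed $(\gamma,t)$.

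Let $c=1/(1+e^{-\gamma})$. Then

$$-h(u)-\gamma u=d(u\|c)+\ln(1-c), \tag{22}$$

and consequently

$$\min_u\mathcal L=C+\sum_{k:P_k>0}P_k\,G(vQ_k/P_k), \tag{23}$$

where

$$C=h(W)+\gamma W+\ln(1-c)-tv\varepsilon,\qquad G(r)=\min_{0\le u\le1}\big\{d(u\|c)+t[u-r]_+\big\}.$$

If $t=0$, then (23) equals $-d(W\|c)\le0$ and we are done. Assume $t>0$, and put $c_-=1/(1+e^{t-\gamma})$. Direct minimization gives

$$G(r)=\begin{cases}d(c_-\|c)+t(c_--r),&0\le r\le c_-,\\ d(r\|c),&c_-\le r\le c,\\ 0,&r\ge c.\end{cases}$$

This function is nonincreasing and continuously differentiable, and it is positive for $r<c$.

**Step 2: the function $\rho\mapsto\sqrt{G(\rho^2)}$ is concave on $[-\sqrt c,\sqrt c]$.** For $\rho^2\le c_-$ it has the form $\sqrt{\text{const}-t\rho^2}$, which is concave. The first derivatives match at the junctions. By symmetry it remains to treat $\sqrt{c_-}<\rho<\sqrt c$. Write

$$r=\rho^2,\qquad\theta=\ln\frac{c(1-r)}{r(1-c)}>0,\qquad H(\rho)=d(r\|c).$$

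Then $H'=-2\rho\theta$ and $H''=4/(1-r)-2\theta$. With $z=(1-r)\theta$, the concavity condition $2HH''\le H'^2$ becomes

$$(2-z)H\le r(1-r)\theta^2. \tag{24}$$

This is trivial for $z\ge2$. For $z<2$, use the identity

$$H=\ln\big[(1-r)e^{-r\theta}+re^{z}\big]$$

and the inequalities

$$\ln x\le x-1,\qquad e^{-r\theta}\le1-r\theta+\tfrac12r^2\theta^2,\qquad e^z\le\frac{2+z}{2-z}=1+z+\frac{z^2}{2-z}.$$

The linear terms cancel, leaving

$$H\le\frac{(1-r)r^2\theta^2}{2}+\frac{r(1-r)^2\theta^2}{2-z}\le\frac{r(1-r)\theta^2}{2-z}.$$

This is (24).

**Step 3: reduction to two outcomes.** Define $N(x,y)=|x|\sqrt{G(vy^2/x^2)}$, with $N(0,y)=0$. The function $N$ is continuous, positively homogeneous, even in each variable, and nonincreasing in $|y|$. It is positive exactly on $\mathcal K\cup(-\mathcal K)$, where $\mathcal K=\{x>0,\ vy^2<cx^2\}$. By Step 2 it is concave on the convex cone $\mathcal K$, and therefore superadditive there. The sum in (23) equals $\sum_kN(\sqrt{P_k},\sqrt{Q_k})^2$.

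Choose $\zeta\in[\tfrac12,1]$ with $(2\zeta-1)\sum_k\sqrt{P_kQ_k}=\cos\alpha$. Replace each vector $(\sqrt{P_k},\sqrt{Q_k})$ by the pair

$$\sqrt\zeta\,\big(\sqrt{P_k},\sqrt{Q_k}\big),\qquad\sqrt{1-\zeta}\,\big(\sqrt{P_k},-\sqrt{Q_k}\big).$$

The sum of $N^2$ is unchanged, and the resulting vectors $\mathbf b_i$ satisfy

$$\sum_i\mathbf b_i\mathbf b_i^{\mathsf T}=\begin{pmatrix}1&\cos\alpha\\ \cos\alpha&1\end{pmatrix}=TT^{\mathsf T},\qquad T=\begin{pmatrix}1&0\\ \cos\alpha&-\sin\alpha\end{pmatrix}.$$

Thus the vectors $\mathbf n_i=T^{-1}\mathbf b_i$ satisfy $\sum_i\mathbf n_i\mathbf n_i^{\mathsf T}=1$.

Let $m$ be the maximum of $N(T\mathbf e)$ over unit vectors $\mathbf e$, attained at $\mathbf e_*$ with $T\mathbf e_*\in\mathcal K$. For $T\mathbf n\in\mathcal K$ and $\delta>0$, superadditivity gives

$$m+\delta N(T\mathbf n)\le N\big(T(\mathbf e_*+\delta\mathbf n)\big)\le m\,|\mathbf e_*+\delta\mathbf n|.$$

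Letting $\delta\to0$ yields $N(T\mathbf n)\le m\,\mathbf e_*\!\cdot\mathbf n$. Since $N$ is even and vanishes outside $\pm\mathcal K$, we have $N(T\mathbf n)\le m|\mathbf e_*\!\cdot\mathbf n|$ for all $\mathbf n$. Therefore

$$\sum_iN(\mathbf b_i)^2\le m^2\sum_i(\mathbf e_*\!\cdot\mathbf n_i)^2=m^2.$$

Write $\mathbf e_*=(\sin\beta,\cos\beta)$, so that $T\mathbf e_*=(\sin\beta,\sin(\beta-\alpha))$. By the reflection noted before (4), we may take $0<\beta\le\pi/2$. We have shown that

$$\min_u\mathcal L\le C+p_0\,G(vp_1/p_0). \tag{25}$$

**Step 4: comparison with $\Phi$.** Since $R<\infty$, there are bits $X,Y$ attaining $\Phi(p_0,W,v(\varepsilon+p_1))$. Let $u=\Pr(Y=1|X=1)$ and $u'=\Pr(Y=1|X=0)$, with $u'$ arbitrary if $p_0=1$. Then

$$p_0u+(1-p_0)u'=W,\qquad[p_0u-vp_1]_+\le v\varepsilon.$$

Using this $u$ in the definition of $G$, and adding a nonnegative term, gives

$$p_0\,G(vp_1/p_0)\le p_0\,d(u\|c)+(1-p_0)\,d(u'\|c)+tv\varepsilon.$$

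Substitution in (25), together with (22), gives

$$\min_u\mathcal L\le h(W)-p_0h(u)-(1-p_0)h(u')=\Phi\big(p_0,W,v(\varepsilon+p_1)\big)\le R.\qquad∎$$
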